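\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, tikz}
\usepackage[sc]{mathpazo}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\wQ}{\widetilde{Q}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\length}{length}

\allowdisplaybreaks

\begin{document}

\title[Quantum invariants of marked graph diagrams]{Quantum invariants of marked graph diagrams\\ and colorings by finite quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}


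\begin{abstract}

A solution of the Yoshikawa moves by $R$-matrices, or more generally in a tensor category, gives a quantum invariant of oriented surface-links. We determine what these invariants detect. Over any field, and without assuming semisimplicity, a solution of dimension $d$ computes a weighted count of colorings by quandles with at most $d$ elements. The weights depend only on the colored cobordism class and on Euler characteristics. Conversely, every character of finite order of the colored cobordism group of a finite quandle comes from a solution. So quantum invariants of finite growth are exactly as strong as the homotopy invariants of finite quandles. No quantum invariant detects an exotic surface, and those of finite growth do not detect the unknotted sphere.

\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A closed surface smoothly embedded in $\R^4$, called a surface-link, can be drawn in the plane as a marked graph diagram. The drawing is unique up to the Yoshikawa moves (\cite{Yos94}, \cite{Swe01}, \cite{KeaKur08}). A principal reason to study these moves and their generating sets (\cite{JKL15}, \cite{Jab18}) is to repeat for surfaces what the Kauffman bracket and $R$-matrices achieve for classical links: assign a tensor to each crossing and each marked vertex, check the moves, and obtain an invariant. We call such an assignment a \emph{model} and the result a \emph{quantum invariant}. Def.\;\ref{model} allows any tensor category over any field, and it allows modified traces. A model has a \emph{growth} $d$. For $R$-matrices on a vector space, $d$ is the dimension of the space.
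\par
Models have been sought using the Kauffman bracket (\cite{JKL13}, \cite{Lee16}), Lipson's state sums \cite{JKaL14} and the $A_2$ bracket \cite{JKKL16}. Lee and Yetter used Frobenius algebras in ribbon categories (see \cite{BDF25} for an account and a non-semisimple version). To our knowledge it has remained open whether this method can give a Jones polynomial for surfaces, that is, an invariant which goes beyond quandle theory. It was also unclear whether it can reach the quandle $3$-cocycle invariants of \cite{CJKLS03}. Their known formula on marked graph diagrams \cite{KKL15} is not local, as it needs Reidemeister moves that trivialize both resolutions.
\par
We answer both questions for oriented surface-links. For a quandle $Q$, let $\Pi(Q)$ be the cobordism group of $Q$-colored surface-links and let $\Orb(Q)$ be the set of orbits of $Q$. A coloring $c$ of a surface-link $F$ has a class $[F,c]\in\Pi(Q)$. It also has a vector $\chi(F,c)\in\Z^{\Orb(Q)}$, which lists the Euler characteristics of the parts of $F$ colored by the several orbits. For finite $Q$, let $\Xi_Q(F)$ be the multiset of the pairs $([F,c],\chi(F,c))$ over all colorings $c$. This is a cobordism form of the quandle homotopy invariant (\cite{FRS07}, \cite{Nos13}), with Euler characteristics recorded. Our main results are the following three theorems.

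\begin{theorem}\label{thm1}

Let $I$ be the invariant of a model of growth $d<\infty$ over a field $k$. There are $\Aut(Q)$-invariant functions $w_Q:\Pi(Q)\times\Z^{\Orb(Q)}\to k$ such that for every oriented surface-link $F$
$$I(F)=\sum_{|Q|\leq d}\;\sum_{c}\;w_Q\big([F,c],\chi(F,c)\big).$$
Here $Q$ runs over the isomorphism classes of quandles with at most $d$ elements, and $c$ runs over the surjective $Q$-colorings of $F$ up to $\Aut(Q)$.

\end{theorem}

\begin{theorem}\label{thm2}

For every finite quandle $Q$ and every character $\psi:\Pi(Q)\to\C^\times$ of finite order, the sum $\sum_c\psi([F,c])$ over all $Q$-colorings is a quantum invariant of finite growth. Two oriented surface-links $F$ and $F'$ agree on all quantum invariants of finite growth if and only if $\Xi_Q(F)=\Xi_Q(F')$ for all finite quandles $Q$.

\end{theorem}

\begin{theorem}\label{thm3}

Topologically equivalent oriented surface-links agree on all quantum invariants, of finite growth or not. There is a nontrivial $2$-knot that agrees with the unknotted sphere on all quantum invariants of finite growth.

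\end{theorem}

The closest results that we know concern closed $4$-manifolds: semisimple field theories do not detect exotic smooth structures \cite{Reu23}, and their strength is described by stable diffeomorphism \cite{RS22}. Ishikawa and Tanaka \cite{IT19} reduced biquandle colorings to quandle colorings. Our models need not be semisimple and need not come from a field theory. The semisimplicity that we use is forced by the moves $\Omega_6$, $\Omega_6'$ and $\Omega_7$.
\par
Sec.\;\ref{s2} contains the definitions. In Sec.\;\ref{s3} we show that a trivial handle acts invertibly in every model. In Sec.\;\ref{s4} we use $1$-handles to turn a model into a measure on the congruences of the fundamental quandle, and we prove Thm.\;\ref{thm1}. In Sec.\;\ref{s5} we construct models, including explicit $R$-matrices for the $3$-cocycle invariants with finite coefficients, and we prove Thm.\;\ref{thm2}. Thm.\;\ref{thm3} is proved in Sec.\;\ref{s6}.

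\section{Preliminaries}\label{s2}

All surfaces and diagrams are oriented, and embeddings are smooth. Surface-links are \emph{equivalent} if they are smoothly ambient isotopic. They are \emph{topologically equivalent} if a homeomorphism of $\R^4$ takes one to the other and preserves the orientations of $\R^4$ and of the surfaces. The empty surface-link is allowed only in cobordism groups.
\par
A \emph{marked tangle} $T$ is a tangle in the cube $[0,1]^3$ that may have rigid $4$-valent vertices. The edges at a vertex point alternately in and out, and a marker declares one of the two smoothings positive and the other negative. Smoothing all vertices gives the \emph{resolutions} $L_+(T)$ and $L_-(T)$. A vertex can be regarded as a \emph{band} attached to its negative smoothing, or as a \emph{dual band} attached to its positive smoothing. We write $\Sigma(T)\subset[0,1]^3\times[-1,1]$ for the cobordism from $L_-(T)$ to $L_+(T)$ with one saddle for each vertex. The last coordinate is called $t$.
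\par
A closed diagram $D$ is \emph{admissible} if $L_\pm(D)$ are trivial links. We denote their numbers of components by $c_\pm(D)$. Capping $\Sigma(D)$ with trivial disks gives a surface-link $\mathcal S(D)$, and every surface-link arises in this way. We use the Yoshikawa moves, with all orientations, in their band form (see \cite{Jab18} for pictures).
\begin{enumerate}
\item[$M_0$:] Isotopy in space. It is generated by $\Omega_1,\ldots,\Omega_5,\Omega_4'$.
\item[$M_1$:] The \emph{cup} move $\Omega_6'$. It adds a small circle to $L_-$, joined to an edge by a short band.
\item[$M_2$:] The \emph{cap} move $\Omega_6$. It adds a short band that splits a small circle off $L_+$.
\item[$M_3$:] The \emph{slide} $\Omega_7$. A foot of a band passes another vertex along an arc of the positive smoothing of that vertex.
\item[$M_4$:] The \emph{band-pass} $\Omega_8$.
\end{enumerate}
Admissible diagrams give equivalent surface-links if and only if they are related by these moves (\cite{Swe01}, \cite{KeaKur08}, \cite{JKL15}). Switching both markers in $\Omega_7$ gives a rotated copy of $\Omega_7$. So we also have the \emph{dual slide}, in which a foot of a dual band passes a vertex along an arc of its negative smoothing.
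\par
By a \emph{tensor category} over a field $k$ we mean a $k$-linear abelian rigid monoidal category with bilinear tensor product, finite-dimensional morphism spaces and objects of finite length. Its tensor product is exact in each variable \cite[Prop.\;4.2.1]{EGNO15}. We do not require semisimplicity, a braiding, or $\End(\mathbf 1)=k$.

\begin{definition}\label{model}

A \emph{model} consists of the following data.
\begin{enumerate}
\item A monoidal functor $Z$ from marked tangle diagrams, taken up to planar isotopy, to a tensor category. It is unchanged by $M_0,M_3,M_4$. The moves $M_1$ and $M_2$ multiply it by fixed scalars $\alpha,\beta\in k^\times$ respectively.
\item A function $D\mapsto\langle D\rangle\in k$ on nonempty closed diagrams that depends linearly on $Z$. This means that if $D[T]$ is obtained by inserting a variable tangle $T$, with fixed nonempty boundary, in a box of a fixed diagram, then $\langle D[T]\rangle$ is a linear form in $Z(T)$.
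\end{enumerate}
Put $X=Z(\uparrow)$. The \emph{growth} of the model is $d=\limsup_n\length(X^{\otimes n})^{1/n}$. Its \emph{quantum invariant} is
$$I(\mathcal S(D))=\alpha^{-c_-(D)}\beta^{-c_+(D)}\langle D\rangle.$$

\end{definition}

The usual choice is $\langle D\rangle=Z(D)\in\End(\mathbf 1)=k$. Another is a modified trace \cite{GPT09} of the diagram cut open at an edge. If $\Omega_1$ holds only up to a twist scalar, we may rescale the crossings, because the other moves preserve the writhe. A \emph{vertex model} is a model in vector spaces, and then $d=\dim X$. The growth is also finite in every finite tensor category and in the finite-dimensional modules over any Hopf algebra.
\par
A \emph{quandle} is a set $Q$ with an operation $*$ such that $x*x=x$ and all the maps $x\mapsto x*y$ are automorphisms. These maps generate the group $\Inn(Q)$, and $\Orb(Q)$ is its set of orbits. We call $Q$ \emph{connected} if there is one orbit. A \emph{congruence} is the equivalence relation $\ker c$ given by the fibers of a quandle homomorphism $c$.
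\par
The \emph{fundamental quandle} $Q(F)$ consists of the homotopy classes of paths in the exterior of $F$ from a distant base point to the boundary of a tubular neighborhood \cite{Joy82}. Its orbits correspond to the components of $F$. It has a finite presentation generated by the arcs of a marked graph diagram (see \cite{KKL15}), so each element is represented by a path in the level $t=0$. A \emph{$Q$-coloring} is a homomorphism $c:Q(F)\to Q$.
\par
The same definitions apply to co-oriented submanifolds of codimension two in other dimensions. Two colored surface-links are \emph{cobordant} if they are the two ends of a compact colored $3$-manifold in $\R^4\times[0,1]$. The classes form an abelian group $\Pi(Q)$ under split union, which is functorial in $Q$. For the one-element quandle this group is zero, because a surface-link bounds a Seifert hypersurface.
\par
Two elements $a,b\in Q(F)$ give an arc $a^{-1}b$ with ends on $F$. Let $F(a,b)$ be the result of surgery along a $1$-handle which has this arc as its core and is compatible with the orientation. For a finite list $\sigma$ of pairs we define $F(\sigma)$ using disjoint handles, and we write $\langle\sigma\rangle$ for the congruence generated by $\sigma$.

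\begin{proposition}[cf. \cite{Boy88}, \cite{Kam14}]\label{handles}

The surface-link $F(\sigma)$ is well defined up to equivalence, and $Q(F(\sigma))=Q(F)/\langle\sigma\rangle$. The handles may be attached one at a time in any order. The handle of $F(a,a)$ is trivial, that is, it adds an unknotted torus to the component of $a$.

\end{proposition}

The usual argument applies to any number of components and handles. Homotopic systems of arcs in a $4$-manifold are isotopic. The thickening of an arc is unique because the space of oriented planes in $\R^3$ is simply connected. The quandle is given by van Kampen's theorem.

\section{Cancellation of trivial handles}\label{s3}

Fix a model, of any growth. Let $b$ be a band attached to edges of a marked tangle, compatibly with the orientation. Perform surgery along $b$, and then pinch the two sides of $b$ together at two vertices $v_1,v_2$. Mark them so that the negative smoothing of $v_1$ and the positive smoothing of $v_2$ cut across $b$, as in Fig.\;\ref{tube}. We call the result a \emph{tube} along $b$.

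\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[thick]
\draw (0,0.8)--(0.8,0)..controls(1.2,-0.4)and(1.4,-0.4)..(1.8,0)--(2.6,0.8);
\draw (0,-0.8)--(0.8,0)..controls(1.2,0.4)and(1.4,0.4)..(1.8,0)--(2.6,-0.8);
\draw[line width=2.5pt] (0.58,0)--(1.02,0);
\draw[line width=2.5pt] (1.8,-0.22)--(1.8,0.22);
\node at (0.8,0.55) {$v_1$};
\node at (1.8,0.55) {$v_2$};
\node at (1.3,-1.2) {$T$};
\begin{scope}[xshift=4cm]
\draw (0,0.8)..controls(0.75,0.05)and(0.75,-0.05)..(0,-0.8);
\draw (2.6,0.8)..controls(2.1,0.3)and(2,0.2)..(1.6,0.2)--(1.2,0.2) arc(90:270:0.2)--(1.6,-0.2)..controls(2,-0.2)and(2.1,-0.3)..(2.6,-0.8);
\end{scope}
\node at (5.3,-1.2) {$L_-(T)$};
\begin{scope}[xshift=10.6cm,xscale=-1]
\draw (0,0.8)..controls(0.75,0.05)and(0.75,-0.05)..(0,-0.8);
\draw (2.6,0.8)..controls(2.1,0.3)and(2,0.2)..(1.6,0.2)--(1.2,0.2) arc(90:270:0.2)--(1.6,-0.2)..controls(2,-0.2)and(2.1,-0.3)..(2.6,-0.8);
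\end{scope}
\node at (9.3,-1.2) {$L_+(T)$};
\end{tikzpicture}
\caption{A tube and its resolutions.\label{tube}}
\end{center}
\end{figure}

Adding a tube changes both resolutions only by isotopy. It therefore preserves admissibility and the numbers $c_\pm$. Move the saddle $v_1$ to $t=-\epsilon$ and the saddle $v_2$ to $t=\epsilon$. We then see that the tube changes the surface by surgery along the $1$-handle $b\times[-\epsilon,\epsilon]$.

\begin{lemma}\label{slide}

The value of $Z$ does not change when the two vertices of a tube are exchanged. It does not change when an end of a tube passes another vertex $v$ along an arc of either smoothing of $v$.

\end{lemma}

\begin{proof}

In the negative resolution, $v_1$ is a short band joining two fingertips and $v_2$ is a band across one of the fingers. Lift the band $v_2$ to an arch over the plane of $b$. Slide its two feet, one after the other, along the two sides of the band $v_1$, and lower it again. It now lies across the other finger, so the vertices have been exchanged.
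\par
To move an end along the positive smoothing of $v$, arrange that $v_1$ is the vertex nearer to this end. The end is then a foot of the band $v_1$, and the move is a slide. For the negative smoothing, arrange that $v_2$ is nearer. The end is then a foot of the dual band of $v_2$, and the move is a dual slide.
\end{proof}

Let $W=Z(\uparrow\downarrow)$ and $W'=Z(\downarrow\uparrow)$. Let $\tau\in\End(W)$ and $\tau'\in\End(W')$ be the values of the tangle $T$ in Fig.\;\ref{tube} with its two orientations.

\begin{lemma}\label{reduced}

The algebra $k[\tau]\subset\End(W)$ has no nonzero nilpotent elements.

\end{lemma}

\begin{proof}

Let $V$ be the tangle from $\downarrow\uparrow$ to $\downarrow\uparrow$ that has one vertex and no crossings, with $L_-(V)$ the identity tangle. The tangle $V\circ V$ has two parallel bands. Sliding one over the other turns it into the band of a cap move, so $V\circ V$ is obtained from $V$ by one cap move and a slide. If we close the left strand of $V$, we get the result of one cup move on a single strand.
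\par
The \emph{double} of a marked tangle lying in a plane is its union with a parallel copy in a plane just behind it. The copy has the same markers and the opposite orientation, and we shift it slightly to the right. Moves can be performed in the two layers separately. Let $p\in\End(W'\otimes W)$ be $\beta^{-2}$ times the value of the double of $V$. Let $\operatorname{cl}:\End(W'\otimes W)\to\End(W)$ be the closure of the two left strands by a doubled cup and cap. By the previous paragraph,
$$p^2=p,\qquad \operatorname{cl}(p)=\alpha^2\beta^{-2}\,1_W.$$
Join the two layers by a tube along the flat band between an edge of $V$ and its copy. By Lem.\;\ref{slide}, we may move its front end to an adjacent edge of $V$, and then move its back end in the same way. All four edges therefore give the same value:
\begin{equation}\label{four}
(\tau'\otimes1)p=(1\otimes\tau)p=p(1\otimes\tau)=p(\tau'\otimes1).
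\end{equation}
The morphisms $\tau'\otimes1$, $1\otimes\tau$ and $p$ commute. Hence \eqref{four} remains true with $f(\tau')$ and $f(\tau)$ in place of $\tau'$ and $\tau$, for any polynomial $f$.
\par
Suppose that $N=f(\tau)$ satisfies $N^2=0$. It is enough to show that $N=0$. Put $N'=f(\tau')$, $x=N'\otimes1$ and $y=1\otimes N$. Exactness of the tensor product gives
$$\im x\cap\im y=(\im N'\otimes W)\cap(W'\otimes\im N)=\im N'\otimes\im N=\im(xy).$$
Since $yp=xp$, the image of $yp$ lies in $\im(xy)$. But $p$ vanishes on $\im(xy)$, because $pxy=py^2=0$. Thus $yp=pyp=0$. Finally, $0=\operatorname{cl}(yp)=N\operatorname{cl}(p)$, so $N=0$.
\end{proof}

Write $F\#_i\,n\mathbb T^2$ for $F$ with $n$ trivial handles added to its $i$-th component.

\begin{proposition}\label{cancel}

There is a polynomial $g(z)=\sum_{j\geq0}g_jz^j$, depending only on the model, such that for all $F$ and $i$
$$I(F)=\sum_jg_j\,I\big(F\#_i\,(j+1)\mathbb T^2\big).$$

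\end{proposition}

\begin{proof}

By Lem.\;\ref{reduced}, the finite-dimensional algebra $k[\tau]$ is a product of fields. Hence $\tau=\tau^2g(\tau)$ for some polynomial $g$. Take a diagram of $F$, draw a small circle next to an edge of the $i$-th component, and join the edge to the circle by $n\geq1$ parallel tubes. These diagrams are admissible, and their numbers $c_\pm$ do not depend on $n$. The circle gives an unknotted sphere. The first handle absorbs this sphere, and the other handles are trivial. So $I(F\#_i\,(n-1)\mathbb T^2)$ is a fixed linear form in $\tau^n$. Apply this form to $\tau=\sum_j g_j\tau^{j+2}$.
\end{proof}

\section{From quantum invariants to finite quandles}\label{s4}

A \emph{weight} $e$ on a surface-link $F=F_1\cup\cdots\cup F_r$ assigns an even integer $e_i$ to each component. The \emph{natural} weight is $e_i=\chi(F_i)$. After surgery along $1$-handles, each component receives the sum of the weights of the components from which it was formed. We denote this weight again by $e$.
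\par
Consider the linear form on $k[z_1,\ldots,z_r]$ that sends $z_1^{n_1}\cdots z_r^{n_r}$ to the invariant of $F$ with $n_i$ trivial handles added to each $F_i$. By Prop.\;\ref{cancel}, it vanishes on the ideal generated by the elements $1-z_ig(z_i)$. Every $z_i$ is invertible modulo this ideal, so the form has a value on each Laurent monomial. Let $J(F,e)$ be its value on $\prod_iz_i^{(\chi(F_i)-e_i)/2}$. For the natural weight this is $I(F)$. If $\delta_i$ denotes the $i$-th unit vector, then
\begin{equation}\label{rec}
J(F,e)=\sum_jg_j\,J\big(F,e-2(j+1)\delta_i\big).
\end{equation}
Moreover $J(F\#_i\mathbb T^2,e)=J(F,e)$. This is clear when all weights are sufficiently negative, and it follows in general from \eqref{rec}.
\par
If a pair $(a,b)$ belongs to $\langle\sigma\rangle$, then its handle is trivial on $F(\sigma)$ by Prop.\;\ref{handles}. Comparing two lists with their concatenation, we conclude that
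\begin{equation}\label{cong}
J(F(\sigma),e)\ \text{ depends on $\sigma$ only through }\langle\sigma\rangle.
\end{equation}

The congruences of $Q(F)$ form a closed subset of $\{0,1\}^{Q(F)\times Q(F)}$, and so a compact space. Let $[\sigma]$ be the characteristic function of the set of congruences that contain $\sigma$. A locally constant $k$-valued function on this space depends on finitely many coordinates, so it is a linear combination of the functions $[\sigma]$. Those with distinct $\langle\sigma\rangle$ are linearly independent: evaluate a relation at a minimal congruence that occurs in it. By \eqref{cong}, there is a unique linear form $\int_{F,e}$ on the locally constant functions such that
$$\int_{F,e}[\sigma]=J(F(\sigma),e).$$
We identify the congruences of $Q(F(\sigma))$ with the congruences of $Q(F)$ that contain $\sigma$. Then
\begin{equation}\label{restrict}
\int_{F(\sigma),e}f=\int_{F,e}[\sigma]\,f,
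\end{equation}
as one checks on the functions $f=[\sigma']$.
\par
The next lemma bounds a number of colors by the growth of dimensions. An argument of this kind is used for graph parameters in \cite{Sch13}.

\begin{lemma}\label{bound}

Let $m>d$ be an integer, let $a_1,\ldots,a_m\in Q(F)$, and put $\Delta=\prod_{i<j}\big(1-[(a_i,a_j)]\big)$. Then $\int_{F,e}f\Delta=0$ for every locally constant function $f$.

\end{lemma}

\begin{proof}

By \eqref{restrict}, it suffices to treat $f=1$ for all $(F,e)$. By \eqref{rec}, the form $\int_{F,e}$ is a linear combination of the forms of naturally weighted surface-links obtained from $F$ by adding trivial handles. So we may assume that $e$ is natural. Suppose that $\int_{F,e}\Delta\neq0$.
\par
Fix $n\geq m$. For $1\leq i<j\leq n$, take $n$ vertical upward strands and join the $i$-th to the $j$-th by a tube passing in front of the others. Its band has a half twist, to match the orientations. Let $T_{ij}\in\End(X^{\otimes n})$ be the value of this tangle, and put $E_{ij}=T_{ij}\,g(T_{ij})$. Let $\mathcal A$ be the unital algebra generated by the $E_{ij}$.
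\par
Let $\kappa:\{1,\ldots,n\}\to\{1,\ldots,m\}$ be a map with $\kappa(i)=i$ for $i\leq m$. Take a marked graph of $F$, and represent $a_{\kappa(1)},\ldots,a_{\kappa(n)}$ by embedded paths in the level $t=0$ that meet only at the base point. A regular neighborhood of their union is a ball that meets the graph in $n$ trivial arcs. Identify it with a box containing $n$ vertical upward strands, in such a way that the paths run straight from a point in front to the strands, in order. After an isotopy, we have a diagram of $F$ that contains this box.
\par
Inserting a word in the tangles $T_{ij}$ into the box preserves admissibility and $c_\pm$. Each letter $T_{ij}$ attaches a handle for the pair $(a_{\kappa(i)},a_{\kappa(j)})$. By Def.\;\ref{model}, the invariant of the resulting surface-link is given by a linear form $\ell_\kappa$ on $\End(X^{\otimes n})$.
\par
Consider a word in the $E_{ij}$, and let $\sigma$ be its list of pairs. The term $g_lT_{ij}^{l+1}$ of one letter attaches the handle of that letter and $l$ further handles, which are trivial. It lowers the Euler characteristic of the relevant component by $2(l+1)$. Applying \eqref{rec} once for each letter, we find that $\ell_\kappa$ takes the value $J(F(\sigma),e)$ on the word. Hence, for every noncommutative polynomial $P$,
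$$\ell_\kappa\big(P(E_{ij})\big)=\int_{F,e}P\big([(a_{\kappa(i)},a_{\kappa(j)})]\big).$$
On the support of $\Delta$, the function $[(a_{\kappa(i)},a_{\kappa(j)})]$ equals the Kronecker symbol $\delta_{\kappa(i)\kappa(j)}$. Therefore
\begin{equation}\label{char}
\ell_\kappa\Big(P(E_{ij})\prod_{i<j\leq m}(1-E_{ij})\Big)=P(\delta_{\kappa(i)\kappa(j)})\int_{F,e}\Delta.
\end{equation}
In particular, $P(E_{ij})=0$ implies $P(\delta_{\kappa(i)\kappa(j)})=0$. So $E_{ij}\mapsto\delta_{\kappa(i)\kappa(j)}$ defines an algebra homomorphism $\mathcal A\to k$.
\par
The $m^{n-m}$ maps $\kappa$ give distinct homomorphisms. The finite-dimensional algebra $\mathcal A$ thus maps onto $k^{m^{n-m}}$, and by lifting we find $m^{n-m}$ nonzero orthogonal idempotents in $\mathcal A$. It follows that $\length(X^{\otimes n})\geq m^{n-m}$ for all $n\geq m$. This gives $d\geq m$, a contradiction.
\end{proof}

The following lemma is a colored version of the familiar stabilization argument that uses the middle level of a cobordism (compare \cite{BS16}).

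\begin{lemma}\label{cob}

Let $Q$ be any quandle. Let $\nu(F,e,c)$ be an isotopy invariant of weighted surface-links with a surjective $Q$-coloring. Suppose that $\nu$ is unchanged by surgery on any pair $(a,b)$ with $c(a)=c(b)$. Then $\nu(F,e,c)$ depends only on $[F,c]\in\Pi(Q)$ and on the total weights of the parts of $F$ colored by the several orbits of $Q$.

\end{lemma}

\begin{proof}

First, $\nu$ is unchanged by the birth of a small unknotted sphere of weight $0$ and of any color. To see this, choose a path $b$ to the sphere that misses the small $3$-ball which it bounds. By surjectivity, there is a path $a$ to $F$ that also misses this ball and has the same color. Surgery on $(a,b)$ turns the sphere into a finger of $F$. Retracting the finger gives back $(F,e,c)$.
\par
Now let $(F,e,c)$ and $(F',e',c')$ have the same class and the same total weights. Choose a colored cobordism between them. Its codimension is two, so after an isotopy relative to the boundary the critical points of its projection to $[0,1]$ occur in order of increasing index \cite[Sec.\;4]{BP16}. Let $(F'',c'')$ be a level between the indices $1$ and $2$. It is obtained from $(F,c)$ by births and $1$-handles, and it is obtained from $(F',c')$ in the same way. Each handle joins equal colors, because the coloring extends over the cobordism. All the intermediate colorings are surjective. We obtain weights $e_1,e_2$ on $F''$, with the same total on each orbit, such that
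$$\nu(F,e,c)=\nu(F'',e_1,c''),\qquad\nu(F',e',c')=\nu(F'',e_2,c'').$$
Since $c''$ is surjective, it maps each orbit of $Q(F'')$ onto an orbit of $Q$. Two components colored by the same orbit can therefore be joined by a handle between equal colors. Do this until one component is left for each orbit. The two weights then coincide.
\end{proof}

\begin{proof}[Proof of Thm.\;\ref{thm1}.]

Let $K$ be the set of congruences of $Q(F)$ that have at most $d$ classes. It is finite, because $Q(F)$ is finitely generated. Suppose that a locally constant function $f$ vanishes on $K$. Its support is compact, so it is covered by the supports of finitely many functions $\Delta$ as in Lem.\;\ref{bound}. Then $f$ lies in the ideal generated by these functions, and $\int_{F,e}f=0$. Every function on $K$ extends to a locally constant function. Hence there are unique scalars $\mu_{F,e}(\theta)$ such that
$$\int_{F,e}f=\sum_{\theta\in K}\mu_{F,e}(\theta)f(\theta)\qquad\text{for all }f.$$
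Let $|Q|\leq d$, and put $\nu(F,e,c)=\mu_{F,e}(\ker c)$ for a surjective $Q$-coloring $c$. By \eqref{restrict} and uniqueness, $\nu$ satisfies the hypothesis of Lem.\;\ref{cob}. For the natural weight, we can therefore write $\nu(F,e,c)=w_Q([F,c],\chi(F,c))$. We set $w_Q=0$ on the pairs that do not occur. The function $w_Q$ is $\Aut(Q)$-invariant, because $\nu$ depends on $c$ only through $\ker c$. Taking $f=1$ gives the formula.
\end{proof}

A quotient of the quandle of a connected surface is connected, and there is no connected quandle with two elements. So we have the following consequence, which applies in particular to all models built on the Kauffman bracket.

\begin{corollary}

On connected surfaces, a quantum invariant of growth $d<3$ depends only on the genus.

\end{corollary}

\section{From finite quandles to quantum invariants}\label{s5}

To make a cobordism invariant local, we lift the colorings of the two resolutions, independently of each other, to a larger quandle on which the invariant vanishes. This adapts the symmetry extension method of Wang, Wen and Witten \cite{WWW18}. We begin with cocycle invariants, for which everything is explicit.
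\par
Recall that a quandle $3$-cocycle with values in an abelian group $A$ is a map $\theta:Q^3\to A$ with $\theta(x,x,y)=\theta(x,y,y)=0$ and
\begin{multline*}
\theta(x,z,w)+\theta(x,y,z)+\theta(x*z,y*z,w)\\=\theta(x,y,w)+\theta(x*y,z,w)+\theta(x*w,y*w,z*w).
\end{multline*}
For finite $Q$, it defines an invariant $\Phi_\theta(F)\in\Z[A]$ \cite{CJKLS03}.

\begin{proposition}\label{explicit}

Let $Q$ and $A$ be finite, and let $\xi:A\to\C^\times$ be a character. Then $\xi(\Phi_\theta(F))$ is the invariant of a vertex model of dimension $|Q|\,|A|^{2|Q|-2}$.

\end{proposition}

\begin{proof}

Let $\wQ$ be the set of pairs $(y,u)$, where $y\in Q$ and $u:Q\to A$ satisfies $u(y)=0$. Define $(y,u)*(z,v)=(y*z,u')$ by
\begin{equation}\label{ext}
u'(x*z)=u(x)+v(x*y)-v(x)+\theta(x,y,z).
\end{equation}
This is an extension of the type studied in \cite{AG03}. We have $u'(y*z)=0$, the operation is idempotent, and right multiplications are bijective. To check self-distributivity on $(y,u),(z,v),(w,r)$, evaluate the two resulting functions at $(x*z)*w$. Each value is
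$$u(x)+v(x*y)-v(x)+r((x*y)*z)-r(x*z)$$
plus terms in $\theta$, and these terms agree by the cocycle condition. So $\wQ$ is a quandle. Put $\varphi((x,\cdot),(y,u))=u(x)$. This $2$-cochain vanishes on the diagonal, and \eqref{ext} says that its coboundary is the pullback of $\theta$.
\par
Let $X$ have the basis $\wQ\times_Q\wQ$, whose elements we write as $(x_-,x_+)$. At a crossing, impose the quandle rule. If the source under-arc has label $(x_-,x_+)$ and the over-arc has label $(y_-,y_+)$, use the weight
$$\xi\big(\varphi(x_+,y_+)-\varphi(x_-,y_-)\big)^{\pm1},$$
where the exponent is the sign of the crossing. A marked vertex has weight $1$ if the labels $x_+$ agree along its positive smoothing and the labels $x_-$ agree along its negative smoothing. Otherwise it has weight $0$. Thus a state is a $Q$-coloring of the diagram together with lifts to $\wQ$ on $L_-$ and on $L_+$. Its weight is $\xi(\varphi(L_+)-\varphi(L_-))$, where $\varphi(L)$ is the signed sum of $\varphi$ over the crossings of $L$.
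\par
The sum $\varphi(L)$ is unchanged by the first two Reidemeister moves. A third move changes it by the $\theta$-weight of the triple point traced by the move, up to one overall sign convention (see \cite{CKS01}). Under $\Omega_3$, the changes for $L_+$ and $L_-$ cancel. The other Yoshikawa moves change the resolutions only by first and second Reidemeister moves and by births of circles. They preserve the $Q$-colorings with given boundary values, and a new circle has $s=|A|^{|Q|-1}$ lifts. So we have a model with $\alpha=\beta=s$.
\par
The quandle of a trivial link is free, so a coloring of an admissible diagram has $s^{c_-+c_+}$ lifts. For each lift, $\varphi(L_\pm)$ is the sum of the $\theta$-weights of the third moves in a sequence trivializing $L_\pm$. The difference of the two sums is the weight of the coloring in $\Phi_\theta$, by \cite[Sec.\;4]{KKL15}. This proves the claim, after replacing $\xi$ by $\xi^{-1}$ if the sign convention requires it.
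\end{proof}

For general characters we need a classifying space. An \emph{augmented quandle} $(Q,G)$ is a right $G$-set $Q$ with a map $\varepsilon:Q\to G$ such that $\varepsilon(x\gamma)=\gamma^{-1}\varepsilon(x)\gamma$ and $x\varepsilon(x)=x$. Its operation is $x*y=x\varepsilon(y)$. Every quandle is augmented by $G=\Inn(Q)$.
\par
Let $B\to BG$ be the covering with fiber $Q$. The element $\varepsilon(x)$ is central in the stabilizer $G_x=\pi_1(B,x)$. So the covering extends to a map $B\times S^1\to BG$, given on fundamental groups by $(\gamma,n)\mapsto\gamma\,\varepsilon(x)^n$. We use it to form
$$Y(Q,G)=BG\cup_{B\times S^1}(B\times D^2).$$
Taking for $B$ the classifying space of the action groupoid makes this construction functorial. The space $Y(Q,G)$ is simply connected if $\varepsilon(Q)$ generates $G$.

\begin{lemma}\label{PT}

There is a natural surjection $\rho:\pi_4(Y(Q,G))\to\Pi(Q)$. If $Q$ is finite, then $\Pi(Q)$ is finitely generated. If $Q$ is finite and connected, then $\Pi(Q)$ is finite.

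\end{lemma}

\begin{proof}

Make a based map $f:\R^4\cup\{\infty\}\to Y(Q,G)$ transverse to $B\times\{0\}$. The preimage is a framed surface-link $F$, and we may assume that its exterior maps to $BG$. The map $B\times S^1\to BG$ lifts to $B$, because $\gamma\,\varepsilon(x)^n\in G_x$. So the pulled back covering has a section over the boundary of the exterior. Transporting this section along a path $a\in Q(F)$ gives an element $c(a)\in Q$. The meridian at the end of $a$ maps to $\varepsilon(c(a))$, so $c$ is a coloring. In the same way a homotopy gives a colored cobordism. We put $\rho(f)=[F,c]$.
\par
Conversely, let $(F,c)$ be given. The normal bundle of $F$ is trivial, and we choose a framing. Sending the meridian of each $a$ to $\varepsilon(c(a))$ defines a map from the exterior to $BG$. The coloring lifts its restriction to the framed push-off of $F$ to a map $F\to B$. On each component of the boundary $F\times S^1$, the map of the exterior and the composite $F\times S^1\to B\times S^1\to BG$ agree on $\pi_1$. They are therefore homotopic, and they glue to a map $f$ with $\rho(f)=[F,c]$.
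\par
Let $Q$ be finite and $G=\Inn(Q)$. Then $Y(Q,G)$ is simply connected and has finitely generated homology groups, so its $\pi_4$ is finitely generated. If $Q$ is also connected, then $Y(Q,G)$ has the rational homology of $S^2$, so its $\pi_4$ is finite.
\end{proof}

The last two statements correspond to \cite[Thm.\;3.1]{Nos13}.

\begin{proposition}\label{kill}

Let $Q$ be finite, and let $\psi$ be a character of $\Pi(Q)$ of finite order. There is a surjection of finite quandles $q:\wQ\to Q$ such that $\psi$ is trivial on $q_*\Pi(\wQ)$.

\end{proposition}

\begin{proof}

Let $\Gamma_\infty$ be the free group on the set $Q$. Choose a cofinal tower $\cdots\to\Gamma_2\to\Gamma_1=\Inn(Q)$ of its finite quotients. For $1\leq i\leq\infty$ put
$$Q_i=\bigsqcup_{x\in Q}\langle x\rangle\backslash\Gamma_i,\qquad\varepsilon(\langle x\rangle\gamma)=\gamma^{-1}x\gamma,\qquad Y_i=Y(Q_i,\Gamma_i).$$
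These form a tower. The rule $\langle x\rangle\gamma\mapsto x\gamma$ gives compatible surjections $Q_i\to Q$. Let $\psi_i$ be the composite $\pi_4(Y_i)\to\Pi(Q_i)\to\Pi(Q)\to\C^\times$. By Lem.\;\ref{PT}, it suffices to find a finite $i$ for which $\psi_i$ is trivial.
\par
Up to homotopy, $Y_\infty$ is the wedge of the spaces $Y(\{x\},\langle x\rangle)$ for $x\in Q$. Each of them is a union of two solid tori that form $S^3$. The group $\pi_4$ of a wedge of $3$-spheres is generated by the groups $\pi_4$ of the summands, and $\Pi(\{x\})=0$. Hence $\psi_\infty$ is trivial.
\par
Let $A$ be a finite abelian group. For a finitely generated free group, cohomology with coefficients in $A$ is the direct limit of the cohomology of its finite quotients \cite[Ch.\;I, \S2.6]{Ser97}. We apply this to $\Gamma_\infty$ and to each $\langle x\rangle\cong\Z$, whose images in the groups $\Gamma_i$ are cofinal among its finite quotients. The covering $B_i$ of $B\Gamma_i$ is the disjoint union of the classifying spaces of these images, and $H^n(Y_i,B\Gamma_i;A)=H^{n-2}(B_i;A)$. The five lemma now gives
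$$\varinjlim H^*(Y_i;A)\cong H^*(Y_\infty;A).$$
We use the following consequence of \cite[Thms.\;4.3 and 6.7]{AM69}. Suppose that a space maps to a tower of spaces, that all these spaces are simply connected with finitely generated homotopy groups, and that the map induces such an isomorphism for every finite $A$. Then it induces isomorphisms on the profinite completions of the homotopy groups. In our case
$$\widehat{\pi_4(Y_\infty)}\cong\varinjlim{}^{\mathrm{op}}\,\widehat{\pi_4(Y_i)}:=\varprojlim\widehat{\pi_4(Y_i)}.$$
The characters $\psi_i$ have finite order, so they extend continuously to the completions. The sets $\{\psi_i\neq1\}$ are compact and form a tower, whose limit is empty because $\psi_\infty$ is trivial. So one of these sets is empty.
\end{proof}

The fibers of $q$ over an orbit $O$ all have the same size $s_O$. We may replace each $s_O$ by any positive multiple $n_Os_O$. For this, replace $q^{-1}(O)$ by $q^{-1}(O)\times\{1,\ldots,n_O\}$ and put $(x,i)*(y,j)=(x*y,i)$. The conclusion of Prop.\;\ref{kill} remains true.

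\begin{proposition}\label{realize}

For $\psi$ and $q$ as in Prop.\;\ref{kill}, there is a model over $\C$ of finite growth, with $\alpha=\beta=1$, whose invariant is
$$\sum_c\psi([F,c])\prod_{O\in\Orb(Q)}s_O^{\,\chi(F,c)_O}.$$

\end{proposition}

\begin{proof}

We consider co-oriented submanifolds of codimension two in $M\times[-1,1]$, where $M$ is the cube $[0,1]^3$ or its product with an interval. They avoid the four vertical faces of the cube, and the front face serves as the base point. A \emph{decoration} is a $Q$-coloring together with lifts to $\wQ$ of its restrictions to $t=-1$ and to $t=1$. Decorations that agree on a common face glue uniquely, by van Kampen's theorem.
\par
Define a category $\mathcal G$ as follows. An object is a row of signed points labeled by $\wQ\times_Q\wQ$. A morphism is a decorated surface in $[0,1]^3\times[-1,1]$ that meets the bottom and the top in the products of the given rows with $[-1,1]$. Morphisms are taken up to decorated cobordism that is constant on the bottom and the top. The parts in $t=\pm1$ may change during such a cobordism. Stacking and juxtaposition make $\mathcal G$ a monoidal category.
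\par
Every morphism of $\mathcal G$ is invertible. Its inverse is its reflection in a horizontal plane, with the reflected co-orientation, and the required cobordism is swept out by a half turn. Cups and caps then show that every object is invertible. It follows that $H=\Aut(\emptyset)$ is an abelian group, and that it acts freely and transitively by juxtaposition on each nonempty set of morphisms. The actions from the left and from the right agree, because an element of $H$ can be carried in front of a strand without changing its decoration.
\par
Placing a closed surface in the interior gives a homomorphism $\iota:\Pi(Q)\to H$. Suppose that $\iota([F,c])$ is trivial. The boundary of a decorated null-cobordism consists of $F$ and of two closed $\wQ$-colored surfaces lying in $t=\pm1$. Hence $[F,c]\in q_*\Pi(\wQ)$. So $\psi$ descends to the image of $\iota$. Since $\C^\times$ is divisible, it extends to a character $\psi'$ of $H$.
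\par
Take linear combinations of the morphisms of $\mathcal G$, let each $h\in H$ act as the scalar $\psi'(h)$, and adjoin finite direct sums. Each nonempty set of morphisms becomes a line. We obtain a semisimple tensor category in which $\End(\mathbf 1)=\C$ and all simple objects are invertible. Let $Z(\uparrow)$ and $Z(\downarrow)$ be the sums of all labeled points of the respective sign. The growth is then $|\wQ\times_Q\wQ|$.
\par
For a marked tangle $T$, define the matrix $Z(T)$ by summing, over the finitely many decorations of $\Sigma(T)$ with given boundary labels, the class of the decorated surface multiplied by $\prod_vs_{O(v)}^{-1}$. Here $O(v)$ is the orbit that colors the vertex $v$. By gluing, $Z$ is a monoidal functor. The moves $M_0,M_3,M_4$ change $\Sigma(T)$ by an isotopy that is fixed on the top and the bottom, and they keep each vertex on its component. So they preserve $Z$. A cup or cap move pushes a small disk of $\Sigma(T)$ through a face $t=\pm1$. The $Q$-colorings do not change, and the color of the new circle has $s_O$ lifts. For each lift, the trace of the move is a decorated cobordism. The factor $s_O$ cancels the weight of the new vertex. So $Z$, with $\langle D\rangle=Z(D)$, is a model with $\alpha=\beta=1$.
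\par
Let $D$ be admissible and $F=\mathcal S(D)$. The colorings of $\Sigma(D)$ are the colorings $c$ of $F$. The quandles of $L_\pm(D)$ are free. So each of their components colored by $O$ contributes a factor $s_O$ to the number of lifts, and every lift extends over the trivial disks. Pushing the disks into the slab $-1<t<1$ shows that each of these decorated surfaces has the class $\iota([F,c])$. Finally, $\chi(F,c)_O$ is the number of disks minus the number of vertices colored by $O$. This gives the formula.
\end{proof}

\begin{proof}[Proof of Thm.\;\ref{thm2}.]

In Prop.\;\ref{realize}, take all $s_O$ equal to one number $s$, and multiply the value of the marked vertex by $s$. The new model has $\alpha=\beta=s$, and its invariant is $\sum_c\psi([F,c])$.
\par
Suppose that $\Xi_Q(F)=\Xi_Q(F')$ for all finite $Q$. Sort the colorings by their images and use induction on $|Q|$. This shows that the multisets formed from the surjective colorings alone also agree. The group $\Aut(Q)$ acts freely on surjective colorings. So the sums in Thm.\;\ref{thm1} for $F$ and $F'$ have the same terms with the same multiplicities, over any field.
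\par
Suppose instead that $\Xi_Q(F)\neq\Xi_Q(F')$. The group $\Pi(Q)$ is finitely generated, so the two finite multisets remain different when $\Pi(Q)$ is replaced by a suitable finite quotient. For some character $\psi$ of this quotient, the Laurent polynomials $\sum_c\psi([F,c])\prod_Oz_O^{\chi(F,c)_O}$ of $F$ and $F'$ are different. They cannot agree on a product of infinite sets. So they differ at $z_O=n_Os_O$ for some positive integers $n_O$, and Prop.\;\ref{realize} gives a model that distinguishes $F$ from $F'$.
\end{proof}

\begin{corollary}

On connected surfaces of a fixed genus, the complex quantum invariants of finite growth span the same space of functions as the sums $\sum_c\psi([F,c])$, where $Q$ is finite and $\psi$ has finite order.

\end{corollary}

\begin{proof}

One inclusion follows from Thm.\;\ref{thm2}. For the other, only connected quandles occur in Thm.\;\ref{thm1}, and $\chi$ is fixed. By Lem.\;\ref{PT}, each $w_Q$ is then a linear combination of characters of the finite group $\Pi(Q)$. Sums over surjective colorings are linear combinations of sums over all colorings by subquandles.
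\end{proof}

\section{Surfaces that quantum invariants do not distinguish}\label{s6}

\begin{lemma}\label{top}

Let $h$ be a topological equivalence from $F$ to $F'$, and let $c'$ be a coloring of $F'$ by any quandle $Q$. Then $[F,c'\circ h_*]=[F',c']$ in $\Pi(Q)$.

\end{lemma}

\begin{proof}

The normal vector bundle of a locally flat surface in a $4$-manifold is unique up to bundle isomorphism and ambient isotopy \cite[Sec.\;9.3]{FQ90}. After an isotopy, we may therefore assume that $h$ is a bundle isomorphism between tubular neighborhoods. After a further fiberwise linear isotopy, it takes a smooth framing of $F$ to a smooth framing of $F'$. Use the latter framing to construct $f':S^4\to Y(Q,\Inn(Q))$ with $\rho(f')=[F',c']$, as in Lem.\;\ref{PT}. Near $F$, the $D^2$-coordinate of $f'\circ h$ is given by the smooth framing of $F$. So $\rho(f'\circ h)=[F,c'\circ h_*]$. Since $h$ extends to a based map of $S^4$ of degree one, $f'\circ h$ is homotopic to $f'$.
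\end{proof}

\begin{proof}[Proof of Thm.\;\ref{thm3}.]

Let $h$ be a topological equivalence from $F$ to $F'$, and put $Q=Q(F')$. This quandle is finitely presented. So for a surjective $Q$-coloring $c$ of any weighted surface-link $(F_0,e)$, there is a finite list $\sigma$ with $\langle\sigma\rangle=\ker c$. Put $\nu(F_0,e,c)=J(F_0(\sigma),e)$. By \eqref{cong}, which does not use the growth, $\nu$ is well defined and satisfies the hypothesis of Lem.\;\ref{cob}. With natural weights, its values on $(F,h_*)$ and $(F',\mathrm{id})$ are $I(F)$ and $I(F')$. These two colored surface-links have the same Euler characteristics, and they have the same class by Lem.\;\ref{top}. Hence $I(F)=I(F')$.
\par
For the second statement we use the group
$$G=\langle\,a,b\mid(b^{-1}ab)^{-1}\,a\,(b^{-1}ab)=a^2\,\rangle.$$
It is not cyclic, but all its finite quotients are cyclic \cite{Bau69}. We realize it by Kervaire's construction \cite{Ker65}. Build an oriented $5$-dimensional handlebody from this presentation, and add a $2$-handle along $b$. The new handle cancels the $1$-handle $b$, and the relator becomes $a^{\pm1}$. Homotopic circles in a $4$-manifold are isotopic, so the two remaining handles cancel as well. The result is the standard $5$-ball. The belt sphere of the added handle is a smooth $2$-knot $K\subset S^4$ with group $G$. In particular, $K$ is nontrivial.
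\par
Let $Q$ be a finite quotient of $Q(K)$. Then $Q$ is connected, and $\Inn(Q)$ is a finite quotient of $G$, so it is cyclic. The right multiplications of $Q$ are conjugate in $\Inn(Q)$, so they are all equal. By idempotence they are trivial, and $Q$ has one element. The group $\Pi(Q)$ is then zero. Thus the formula of Thm.\;\ref{thm1} has the single term $w_Q(0,2)$, both for $K$ and for the unknotted sphere.
\end{proof}

\begin{remark}

Lem.\;\ref{reduced} uses both the cup move and the cap move with invertible factors. Our theorems therefore do not restrict the invariants of ribbon surfaces in \cite{BDF25} for which the cap move is not imposed. A model for unoriented diagrams is also a model for oriented ones, so the theorems apply to its values on orientable surface-links. We have not treated non-orientable surfaces.

\end{remark}

\end{document}
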